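\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pen}{pen}
\newcommand{\E}{\mathbb E}
\newcommand{\SE}{\widehat{\mathrm{SE}}}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\I}{\mathcal I}
\allowdisplaybreaks

\begin{document}

\title{\large\bf Optimal Forecast Confidence Intervals for Any Machine Learning Model in Asset Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct confidence intervals for expected returns that are valid for any learner, including overparameterized and inconsistent ones. They need no smoothness, and they allow unobserved predictors and any number of latent factors. The key condition is that forecast errors persist for two periods. It is automatic when returns are observed twice per update of the predictors, and it cannot be dropped. With $N$ stocks, $T$ evaluation periods, learning error $\rho$ and loading error $\varepsilon$, the length is of order $T^{-1/2}+\rho+(NT)^{-1/4}+\varepsilon T^{-1/4}$, up to a factor that may grow arbitrarily slowly. Each term is unavoidable. A valid interval can match an oracle who only has to estimate risk premia if and only if $N/T\to\infty$, $\rho=o(T^{-1/2})$ and $\varepsilon=o(T^{-1/4})$. In the virtue of complexity model with persistent Gaussian signals, we obtain asymptotically exact intervals.
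\end{abstract}

\section{Introduction}

An investor who trades on a machine learning (ML) forecast wants to know how far it is from the true expected return. Out-of-sample fit does not tell her. A low $R^2$ may mean that returns are nearly unpredictable, or that her model has missed most of what can be predicted. The question has become more pressing as the field has moved from moderately sized networks (Gu, Kelly and Xiu, 2020) to models with more parameters than observations (Kelly, Malamud and Zhou, 2024; Didisheim et al., 2023).

Liao, Ma, Neuhierl and Schilling (2025) develop forecast confidence intervals (FCIs) for neural networks in a conditional factor model. Their theory requires a network whose complexity is $o(\sqrt T)$ and whose approximation error is negligible, so that only factor shocks matter. They leave the overparameterized case open. Their methods cannot simply be carried over: an interpolating network has zero residuals, and both their standard error and their bootstrap then give intervals of length zero. Nor does the investor know whether the error of her own model is negligible.

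This paper gives FCIs that place no condition on the complexity or the accuracy of the model, and it determines how short such intervals can be. We treat the learner as a black box and measure its error out of sample. Return shocks are serially uncorrelated, while errors in expected returns persist. After the factors are hedged, the autocovariance of the forecast residuals therefore reveals how much the model has missed.

We obtain three sets of results. First, the intervals are valid uniformly over learners and expected return functions (Theorem \ref{th:cover}). They cover the true expected return even when it depends on variables that the researcher does not observe. With Gaussian signals, a version of the interval has asymptotically exact coverage for any number of signals and any estimator (Theorem \ref{th:voc}). This answers the question of Liao et al.\ when signals are persistent.

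Second, we find the optimal length (Theorems \ref{th:length} and \ref{th:lower}). It is of order
\begin{equation}\label{eq:rate}
\underbrace{T^{-1/2}}_{\text{factor risk}}+\underbrace{\rho}_{\text{learning error}}+\underbrace{(NT)^{-1/4}+\varepsilon T^{-1/4}}_{\text{cost of verification}},
\end{equation}
where $\rho$ and $\varepsilon$ are the root mean squared errors in expected returns and in factor loadings. Our interval attains this order, up to an arbitrarily slowly growing factor, without knowing $\rho$ or $\varepsilon$. The last two terms must be paid even by a perfect forecast, because the data have to rule out that it is wrong.

Third, we characterize when validity for every learner is free (Theorem \ref{th:iff}). The oracle length, which reflects factor risk alone, is attainable exactly when the cross-section is much larger than the time series, the learning error is $o(T^{-1/2})$, and the loading error is $o(T^{-1/4})$.

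We then build a confidence set for the whole cross-section. It yields a utility guarantee for an uncertainty-averse investor and a bound on false discoveries in stock selection.

The results have limits. They are asymptotic and require an evaluation sample separate from the training sample. Coverage for a single stock is unconditional, that is, averaged over its characteristics. We need a known lower bound on the persistence of forecast errors, and we show that without one no valid interval shrinks. The paper contains no simulations or empirical work.

\subsection*{Related Literature}

Besides Liao et al.\ (2025), Allena (2021) gives Bayesian intervals for ML risk premia, and Fan et al.\ (2022) study period-by-period learning. Barendse and Cheng (2026) and Quaini (2026) conduct inference on Sharpe ratios and forecast losses under rate conditions on the learner. Chen, Kelly and Malamud (2025) bound from below the gap between learned and true predictability; a confidence interval needs a bound from above. Conrad and Kaul (1988) use return autocorrelation to measure variation in expected returns. Da, Nagel and Xiu (2022) contrast feasible and infeasible Sharpe ratios.

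Our building blocks come from statistics for independent data. Estimating the loss of a fit to obtain a confidence set, at the cost of the inverse fourth root of the sample size, goes back to Li (1989), Baraud (2004) and Robins and van der Vaart (2006). Average coverage is studied by Cai, Low and Ma (2014) and Armstrong, Koles\'ar and Plagborg-M{\o}ller (2022). Barber (2020) shows that distribution-free intervals for a regression function cannot shrink. Lee and Barber (2021) and Lee, Barber and Willett (2023) show that repeated covariates help. Closest to us, Johnson et al.\ (2024, Theorem 4.6) combine products of paired residuals with Chebyshev's inequality to obtain intervals around any binary classifier. The pairing idea is thus not ours. Neither are the random sign priors in our lower bounds (Ingster and Suslina, 2003), and Theorem \ref{th:lower}(v) is a version of Barber's result.

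In a return panel, common shocks limit a direct use of paired residuals to length $T^{-1/4}$, however many stocks there are. Our contributions are to remove this barrier while staying valid when the loadings are learned badly, to find the optimal length \eqref{eq:rate}, and to give necessary and sufficient conditions for the oracle length.

\section{Forecast Confidence Intervals for Any Learner}

\subsection{The Model}\label{sec:model}

We observe excess returns on $N$ stocks over $T=2n$ evaluation periods:
\begin{equation}\label{eq:model}
y_{i,t}=g(x_{i,t-1})+\beta(x_{i,t-1})'v_t+u_{i,t}.
\end{equation}
Here $v_t$ is a vector of latent factor shocks of any dimension, with average covariance $\Omega$, and $u_{i,t}$ is idiosyncratic. The characteristics $x_{i,t}$ have distribution $P_X$ on an arbitrary space, and they may include unobserved components. The function $g$ contains both risk premia and mispricing. The targets are the expected returns $\mu=(g(x_{i,T}))_{i\le N}$ and the expected portfolio return $w'\mu$.

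A \emph{learner} is a pair of functions of the observed characteristics: a forecast $\widehat g(x)$ and a vector $b(x)$ of $K$ proposed loadings. The latter may be learned betas, a constant or a few characteristics, and $K=0$ is allowed. Neither function needs to be correct. We condition on an independent training sample and treat both as nonrandom.\footnote{Suppose training uses an earlier stretch of the same panel. Replacing the joint law of the two samples by the product of their laws changes any probability by at most the $\beta$-mixing coefficient at the gap between them. Our results persist when this coefficient tends to zero.} Population regressions on $b$ under $P_X$ give
\begin{equation}\label{eq:proj}
g-\widehat g=b'\kappa+\eta,\qquad \beta=\Gamma'b+\Delta,\qquad \E\, b\eta=0,\quad \E\, b\Delta'=0 .
\end{equation}
Define the \emph{learning error} $\rho$ and the \emph{loading error} $\varepsilon$ by
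$$\rho^2=\E\,\eta(x)^2,\qquad \varepsilon^2=\E|\Delta(x)|^2 .$$
Errors in the premia on $b$ are absorbed by $\kappa$ and do not enter $\rho$.

Group the periods into pairs $(2k-1,2k)$, $k=1,\dots,n$. Our key condition is that, for a known constant $\phi\in(0,1]$,
\begin{equation}\label{eq:pers}
\psi:=\E\,\eta(x_{i,0})\eta(x_{i,1})\ \ge\ \phi\rho^2 .
\end{equation}
We give three cases in which it holds.

\emph{Two returns per update.} Suppose characteristics are constant within each pair, as when they change monthly and a period is half a month. Then \eqref{eq:pers} holds with $\phi=1$ for every $g$ and every learner.

\emph{Infrequent updates.} Suppose $x_{i,1}=x_{i,0}$ outside an event of probability $p_0<1/2$ that is independent of $x_{i,0}$ and independent of $x_{i,1}$. Then $2(\rho^2-\psi)=\E(\eta(x_{i,1})-\eta(x_{i,0}))^2\le4p_0\rho^2$. So $\phi=1-2p_0$ works for every $g$ and every learner.

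\emph{Autoregressive characteristics.} Suppose the characteristics are independent standard Gaussian AR(1) processes with coefficient $\vartheta\in(0,1)$, and $\E|\nabla\eta|^2\le\bar d\rho^2$. If $\eta_j$ is the Hermite component of degree $j$, then $\psi=\sum_j\vartheta^j\E\eta_j^2$ and $\E|\nabla\eta|^2=\sum_jj\E\eta_j^2$. Jensen's inequality gives $\phi=\vartheta^{\bar d}$. This case restricts the roughness of the error, but not the number of characteristics or parameters.

The remaining conditions, Assumptions \ref{a:x}--\ref{a:learn} in the appendix, concern dependence and moments. Characteristics are independent across stocks, as in Liao et al.\ (2025). Shocks are martingale differences, and characteristics do not react to shocks within a pair. This has economic content: it excludes a reversal of the first return during the second period.

Let $\PP$ be the class of models and learners that satisfy these assumptions and \eqref{eq:pers} with given constants. We let $T\to\infty$, with $\log T=o(N)$ when $K\ge1$. When $K=0$, any $N\ge1$ is allowed. All limit statements are uniform over $\PP$.

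\subsection{The Intuition of the Forecast Error}

In each period, regress $y_{i,t}-\widehat g(x_{i,t-1})$ on $b(x_{i,t-1})$ across stocks, as in Fama and MacBeth (1973). Call the slopes $\widehat\kappa_t$ and the residual vector $\widehat e_t$. Let $\widehat\kappa$ and $\widehat V$ be the sample mean and covariance of the slopes. With $b_w=\sum_iw_ib(x_{i,T})$, define
$$\widehat\mu_i=\widehat g(x_{i,T})+b(x_{i,T})'\widehat\kappa,\qquad \SE(w)=(b_w'\widehat Vb_w/T)^{1/2},\qquad Q_k=\frac1N\,\widehat e_{2k-1}'\widehat e_{2k}.$$
Write $\bar v$ and $\bar Q$ for the averages of $v_t$ and $Q_k$, and put
$$r_T=(NT)^{-1/4}+\varepsilon T^{-1/4}.$$

\begin{theorem}\label{th:exp}
There is a vector $R$ with $|R|=O_P(\rho N^{-1/2}+(NT)^{-1/2})$ such that, for all $w$,
\begin{equation}\label{eq:exp}
w'(\widehat\mu-\mu)=b_w'\Gamma\bar v-\sum_iw_i\eta(x_{i,T})+b_w'R .
\end{equation}
Moreover, $\bar Q=\psi+o_P(\rho^2)+O_P(\rho r_T+r_T^2)$.
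\end{theorem}

\begin{proof}
See Section \ref{sec:p1}.
\end{proof}

The first term in \eqref{eq:exp} is factor risk. It is asymptotically normal, and $\SE(w)$ measures it. The second term is whatever the learner got wrong, and we know nothing about its shape. Its size can nevertheless be measured. If $\phi=1$ and $\rho/r_T\to\infty$, then $\bar Q/\rho^2\to1$ in probability. The distance to the true expected return function can thus be estimated even when the function itself cannot.

Hedging determines the precision. Without it, each $Q_k$ contains a product of two factor shocks, which is of order one. Hedging reduces this product to order $\varepsilon^2$ and leaves idiosyncratic noise of order $N^{-1/2}$. Averaging over time and taking a square root gives $r_T$.

\subsection{Constructing the Forecast Confidence Interval}

Choose a sequence $\ell\to\infty$ with $\ell=o(\sqrt T)$. It may diverge arbitrarily slowly. Our upper bound on the learning error is
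\begin{equation}\label{eq:rhohat}
\widehat\rho^{\,2}=\frac1\phi\big(\bar Q+\ell\,\widehat m\big)_+,\qquad \widehat m=\frac1n\Big(\sum_{k=1}^nQ_k^2\Big)^{1/2}.
\end{equation}
The margin $\widehat m$ grows by itself when the hedge is poor. Bad loadings therefore cost length but not coverage. No retraining is needed. Below, $\zeta_a$ is the two-sided normal critical value at level $a$.

\subsubsection{Method I: Arbitrary Errors}

We divide the error probability $\alpha$ between factor risk and learning error. Define
$$a(r)=\frac{\alpha}{1+\sqrt T\,r},\qquad W(r)=\Big(\frac{r(r+T^{-1/2})}{\alpha}\Big)^{1/2},$$
so that $a(r)+r^2/W(r)^2=\alpha$ for $r>0$. The FCI is
\begin{equation}\label{eq:fci}
w'\widehat\mu\pm q(w),\qquad q(w)=\zeta_{a(\widehat\rho)}\,\SE(w)+\|w\|_1W(\widehat\rho).
\end{equation}

\begin{theorem}[Validity for every learner]\label{th:cover}
For every $\alpha\in(0,1)$,
$$\liminf_{T\to\infty}\ \inf_{P\in\PP}\ \inf_{w\in\mathbb R^N}P\big(|w'(\widehat\mu-\mu)|\le q(w)\big)\ \ge\ 1-\alpha .$$
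\end{theorem}

\begin{proof}
See Section \ref{sec:p2}.
\end{proof}

The weights here are nonrandom, and individual stocks are a special case. Section \ref{sec:app} treats weights that depend on the data.

As a benchmark for length, consider an oracle who knows the mispricing and loading functions, observes the factors, and estimates their premia by sample means. With $\beta_w=\sum_iw_i\beta(x_{i,T})$, her standard error is
$$s_0(w)=(\beta_w'\Omega\beta_w/T)^{1/2}.$$

\begin{theorem}[Length]\label{th:length}
Let $\|w\|_1\le1$.
\begin{enumerate}
\item[(i)] In all cases, $q(w)=O_P(T^{-1/2}+\rho+\sqrt\ell\,r_T)$.
\item[(ii)] If $\rho+\sqrt\ell\,r_T=o(T^{-1/2})$, then $q(w)=\zeta_\alpha s_0(w)+o_P(T^{-1/2})$.
\item[(iii)] If $\rho/(T^{-1/2}+\sqrt\ell\,r_T)\to\infty$, then $q(w)\le(1+o_P(1))\,\rho/\sqrt{\alpha\phi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:p2}.
\end{proof}

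\begin{remark}\label{rem:macro}
Macroeconomic predictors make characteristics dependent across stocks. In that case take $K=0$ and replace $\widehat m$ by $T^{-1/2}$ in \eqref{eq:rhohat}. In Assumption \ref{a:x}, keep the identical distributions, and replace independence and the variance bound by the condition that the average of $\eta(x_{i,2k-2})\eta(x_{i,2k-1})$ over $i$ and $k$ has variance $O(1/T)$. Then $\widehat g(x_{i,T})\pm\widehat\rho/\sqrt\alpha$ is asymptotically valid and has length $O_P(\rho+\sqrt\ell\,T^{-1/4})$. The proof is in Section \ref{sec:p2}.
\end{remark}

\subsubsection{Method II: The Virtue of Complexity Model}

Now let $g=\theta'S$ and $\widehat g=\widehat\theta'S$ for a vector $S(x)$ of $p$ signals. Suppose
\begin{equation}\label{eq:voc}
S=\Lambda b+S_\perp,\qquad S_\perp\sim\mathcal N(0,\Sigma)\text{ independent of }b,\qquad \E\,S_\perp(x_{i,1})S_\perp(x_{i,0})'=\phi\Sigma .
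\end{equation}
Then $\eta=(\theta-\widehat\theta)'S_\perp$ is Gaussian and \eqref{eq:pers} holds with equality. The constant $\phi$ is simply the autocorrelation of the signals. Let $\SE_i$ be $\SE(w)$ for the portfolio that holds only stock $i$.

\begin{theorem}[Exact coverage]\label{th:voc}
Under \eqref{eq:voc} and Assumptions \ref{a:x}--\ref{a:learn}, the interval $\widehat\mu_i\pm\zeta_\alpha(\SE_i^2+\widehat\rho^{\,2})^{1/2}$ has asymptotic coverage at least $1-\alpha$. If also $\rho/(\sqrt\ell\,r_T)\to\infty$, then
$$\frac{\widehat\mu_i-g(x_{i,T})}{(\SE_i^2+\widehat\rho^{\,2})^{1/2}}\ \to^d\ \mathcal N(0,1).$$
\end{theorem}

\begin{proof}
See Section \ref{sec:p3}.
\end{proof}

The theorem does not restrict $p$ and needs no sparsity, prior on $\theta$ or knowledge of $\Sigma$. The estimate $\widehat\theta$ may come from ridge regression, interpolation or early stopping, and its bias is accounted for. The additional condition holds whenever $\rho$ stays away from zero, which is the typical situation in the high complexity regime. The case $N=1$, $K=0$ is the market timing model of Kelly, Malamud and Zhou (2024) with persistent Gaussian signals.

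\subsection{The Limits of Forecast Confidence Intervals}

We now ask whether any procedure can do better. Let $\I$ be an interval for $g(x_{1,T})$, with length $|\I|$. It may use all the data in any way, including retraining or randomization. Call $\I$ \emph{honest} if its coverage is at least $1-\alpha$ throughout $\PP$, and \emph{asymptotically honest} if its worst-case coverage has lower limit at least $1-\alpha$.

Let $\PP(\bar\rho,\bar\varepsilon)$ be the part of $\PP$ where $\rho\le\bar\rho$ and $\varepsilon\le\bar\varepsilon$. Put $G_c(m)=P(|\mathcal N(m,1)|\le c)$. The next bounds hold in finite samples.

\begin{theorem}[Lower bounds]\label{th:lower}
Let $\alpha<1/2$, $0\le h\le1/2$ and $0<\bar\varepsilon\le1$. Every honest $\I$ satisfies the following.
\begin{enumerate}
\item[(i)] Factor risk: for $c>0$,
$$\sup_{\PP(h,0)}P(|\I|>2c/\sqrt T)\ge1-\alpha-\tfrac12\{G_c(0)+G_c(h\sqrt T)\}.$$
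\item[(ii)] Idiosyncratic noise: $\sup_{\PP(0,0)}P(|\I|\ge2h)\ge(1-2\alpha)^2\exp(-2NTh^4)$.
\item[(iii)] Loading error: $\sup_{\PP(0,\bar\varepsilon)}P(|\I|\ge2h)\ge(1-2\alpha)^2\exp(-Th^4/\bar\varepsilon^4)$.
\item[(iv)] Learning error: $\sup_{\PP(h,0)}P(|\I|\ge2h)\ge1-2\alpha$. Moreover, if $h>0$ and $1\le c\le1/(2h)$, then
$$\sup P\big(\I\not\subset(-ch,ch)\big)\ge1-\alpha c^2,$$
where the supremum is over the models in $\PP(h,0)$ with $\widehat g+b'\kappa=0$.
\item[(v)] No persistence: if $\I$ remains honest when \eqref{eq:pers} is dropped from the definition of $\PP$, then $\sup_{\PP(0,0)}P(|\I|\ge1)\ge1-2\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:p4}.
\end{proof}

Parts (i)--(iv) show that each term in \eqref{eq:rate} is necessary. Parts (ii) and (iii) also explain the factor $\ell$: no constant multiple of $r_T$ can bound the length with probability tending to one.

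The constants are sharp as well. Part (i) with $h=0$ shows that $\zeta_\alpha$ in Theorem \ref{th:length}(ii) cannot be reduced. Part (iv) shows that, for $\phi=1$, the radius $\rho/\sqrt\alpha$ around the forecast in Theorem \ref{th:length}(iii) cannot be reduced. Together, the upper and lower bounds give the following characterization.

\begin{theorem}[When validity is free]\label{th:iff}
Let $\alpha<1/2$, let $\bar\rho_T,\bar\varepsilon_T\ge0$, and let $s_0$ be the oracle standard error for stock $1$. There is an asymptotically honest interval with
$$|\I|\le2\zeta_\alpha s_0+o_P(T^{-1/2})\quad\text{uniformly over }\PP(\bar\rho_T,\bar\varepsilon_T)$$
if and only if
$$N/T\to\infty,\qquad \bar\rho_T=o(T^{-1/2}),\qquad \bar\varepsilon_T=o(T^{-1/4}).$$
In that case \eqref{eq:fci}, with $\ell$ diverging slowly enough, is such an interval.
\end{theorem}

\begin{proof}
See Section \ref{sec:p4}.
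\end{proof}

A large cross-section does not reduce factor risk. Its role here is to verify that factor risk is the only thing left. If $N=O(T)$, even an investor whose forecast is exactly right cannot establish this precisely enough to report the oracle interval.

\section{Applications}\label{sec:app}

Investors choose portfolios after seeing the forecasts, so they need a statement that holds for all weights at once. Let $\chi^2$ be the $1-\alpha$ quantile of the chi-squared law with $K$ degrees of freedom, with $\chi=0$ if $K=0$. Fix $\delta_0>0$ and define
$$\widehat\nu=(1+\delta_0)(N\widehat\rho^{\,2}+\ell)^{1/2},\qquad \pen(w)=\chi\,\SE(w)+\widehat\nu\,\|w\|_2,$$
$$\mathcal C=\{m\in\mathbb R^N:\ |w'(m-\widehat\mu)|\le\pen(w)\text{ for all }w\}.$$

\begin{theorem}[Simultaneous coverage]\label{th:set}
$\liminf_{T\to\infty}\inf_{P\in\PP}P(\mu\in\mathcal C)\ge1-\alpha$.
\end{theorem}

\begin{proof}
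See Section \ref{sec:p5}.
\end{proof}

For a diversified portfolio, $\|w\|_2=O(N^{-1/2})$. If $T=O(N)$, then $\pen(w)$ is of order \eqref{eq:rate} up to the factor $\sqrt\ell$, however the portfolio was chosen.

\subsection{Portfolio Selection under Uncertainty Aversion}

Following Garlappi, Uppal and Wang (2007), the investor maximizes her worst-case mean-variance utility over $\mathcal C$. Take a risk aversion $\gamma>0$ and a positive definite covariance matrix $\Sigma_y$ as given. Her true utility is $\mathcal U(w)=w'\mu-\frac\gamma2w'\Sigma_yw$.

\begin{corollary}\label{cor:ua}
The max-min portfolio $\widehat w$ maximizes $w'\widehat\mu-\frac\gamma2w'\Sigma_yw-\pen(w)$, and $\widehat w=0$ if and only if $0\in\mathcal C$. On the event $\mu\in\mathcal C$,
$$\mathcal U(\widehat w)\ge\max_w\{\mathcal U(w)-2\pen(w)\}\ge0 .$$
\end{corollary}

Thus, with asymptotic probability at least $1-\alpha$, the investor does no worse than holding cash, whatever model she uses. Liao et al.\ (2025) obtain an $\ell_1$ penalty from a product of intervals. Here the learning error produces an $\ell_2$ penalty whose weight is measured from the data.

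\subsection{Asset Selection}

Let $t_i=\widehat\mu_i-\chi\SE_i$ be the forecast net of factor risk.

\begin{corollary}\label{cor:fdp}
On the event $\mu\in\mathcal C$, we have $\sum_{i:\,\mu_i\le0}(t_i)_+^2\le\widehat\nu^2$. In particular, for all $c>0$ simultaneously, at most $\widehat\nu^2/c^2$ of the stocks with $t_i\ge c$ have nonpositive expected returns.
\end{corollary}

This bounds the realized number of false discoveries under strong factor dependence. A manager may choose the threshold after looking at the data. Both corollaries are proved in Section \ref{sec:p5}.

\section{Conclusion}

The uncertainty of a return forecast can be quantified without a distribution theory for the model that produced it. If forecast errors persist for two periods, the autocovariance of hedged residuals bounds the distance to the true expected return. The resulting intervals are valid for any learner and have the shortest possible order of length. They match the oracle whenever any honest procedure can.

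Two questions remain. One is whether the same sharp results hold for a model that is retrained every period. The other is empirical: how large an allowance short-horizon reversals require in \eqref{eq:rhohat}.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Allena, R. (2021). Confident risk premiums and investments using machine learning uncertainties. Working paper.

Armstrong, T., M. Koles\'ar and M. Plagborg-M{\o}ller (2022). Robust empirical Bayes confidence intervals. \emph{Econometrica} 90.

Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Annals of Statistics} 32.

Barber, R. F. (2020). Is distribution-free inference possible for binary regression? \emph{Electronic Journal of Statistics} 14.

Barendse, S. and M. Cheng (2026). Sharpe ratio inference after machine learning. arXiv:2611.29747.

Cai, T., M. Low and Z. Ma (2014). Adaptive confidence bands for nonparametric regression functions. \emph{Journal of the American Statistical Association} 109.

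Chen, Z., B. Kelly and S. Malamud (2025). Limits to (machine) learning. arXiv:2512.12735.

Conrad, J. and G. Kaul (1988). Time-variation in expected returns. \emph{Journal of Business} 61.

Da, R., S. Nagel and D. Xiu (2022). The statistical limit of arbitrage. Working paper.

Didisheim, A., S. Ke, B. Kelly and S. Malamud (2023). Complexity in factor pricing models. Working paper.

Fama, E. and J. MacBeth (1973). Risk, return, and equilibrium: Empirical tests. \emph{Journal of Political Economy} 81.

Fan, J., Z. T. Ke, Y. Liao and A. Neuhierl (2022). Structural deep learning in conditional asset pricing. Working paper.

Garlappi, L., R. Uppal and T. Wang (2007). Portfolio selection with parameter and model uncertainty: A multi-prior approach. \emph{Review of Financial Studies} 20.

Gu, S., B. Kelly and D. Xiu (2020). Empirical asset pricing via machine learning. \emph{Review of Financial Studies} 33.

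Hall, P. and C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Ingster, Y. and I. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer.

Johnson, D., D. Tarlow, D. Duvenaud and C. Maddison (2024). Experts don't cheat: Learning what you don't know by predicting pairs. \emph{ICML}. arXiv:2402.08733.

Kelly, B., S. Malamud and K. Zhou (2024). The virtue of complexity in return prediction. \emph{Journal of Finance} 79.

Lee, Y. and R. F. Barber (2021). Distribution-free inference for regression: Discrete, continuous, and in between. arXiv:2105.14075.

Lee, Y., R. F. Barber and R. Willett (2023). Distribution-free inference with hierarchical data. arXiv:2306.06342.

Li, K.-C. (1989). Honest confidence regions for nonparametric regression. \emph{Annals of Statistics} 17.

Liao, Y., X. Ma, A. Neuhierl and L. Schilling (2025). The uncertainty of machine learning predictions in asset pricing. arXiv:2503.00549.

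Quaini, A. (2026). Orthogonal inference for machine learning forecasts. arXiv:2611.33187.

Robins, J. and A. van der Vaart (2006). Adaptive nonparametric confidence sets. \emph{Annals of Statistics} 34.
\par}

\appendix
\section{Technical Appendix}

\subsection{Intuition}

The proofs never look inside the learner. Each $Q_k$ is a bilinear form in two consecutive shock vectors. Its second and fourth moments are governed by the Frobenius norm of one matrix, and this norm concentrates across stocks. As a result, $\widehat m$ has the order of the noise in $\bar Q$ whether or not the hedge works.

The half-length \eqref{eq:fci} increases with $\widehat\rho$. We can therefore replace $\widehat\rho$ by a nonrandom lower bound and ignore its dependence on the factor shocks.

The lower bounds hide an error with random signs in $g$. Such an error changes the law of the data only through its square.

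\subsection{Assumptions}

Fix a constant $C\ge11$ and a positive sequence $o_T\to0$.

\begin{assumption}[Characteristics]\label{a:x}
The paths $(x_{i,0},\dots,x_{i,T})$ are i.i.d.\ across $i$. Each $x_{i,t}$ has law $P_X$, and the law of $(x_{i,2k-2},x_{i,2k-1})$ does not depend on $k$. For every square-integrable $F$,
$$\Var\Big(\frac1n\sum_{k=1}^nF(x_{i,2k-2},x_{i,2k-1})\Big)\le C\sqrt{N/T}\,\Var F(x_{i,0},x_{i,1}).$$
\end{assumption}

The last condition is automatic when $N\ge T$. For smaller $N$ it holds when the maximal correlations between pairs are summable over lags.

\begin{assumption}[Shocks]\label{a:shock}
There is a filtration $(\F_t)$ such that $\xi_t=(v_t',u_{1,t},\dots,u_{N,t})'$ is $\F_t$-measurable and all $x_{i,2k-2}$, $x_{i,2k-1}$ are $\F_{2k-2}$-measurable. For every vector $c$,
$$\E(\xi_t|\F_{t-1})=0,\qquad \E[(c'\xi_t)^2|\F_{t-1}]\ge|c|^2/C,\qquad \E[(c'\xi_t)^4|\F_{t-1}]\le C|c|^4 .$$
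For a nonrandom $\Omega$ with eigenvalues in $[1/C,C]$, we have $\E\|T^{-1}\sum_t\Var(v_t|\F_{t-1})-\Omega\|_{op}\le o_T$. The characteristics $(x_{i,T})_{i\le N}$ are independent of $(v_t)_{t\le T}$, and $\sup_x|\beta(x)|\le C$.
\end{assumption}

This allows stochastic volatility, weakly correlated idiosyncratic shocks, and feedback from idiosyncratic returns to the characteristics of later pairs.

\begin{assumption}[Learner]\label{a:learn}
We have $K\le C$ and $\sup_x|b(x)|\le C$, and the eigenvalues of $\E\,bb'$ are at least $1/C$. The function $g-\widehat g$ is square-integrable, and $\E\eta^4\le C\rho^2$.
\end{assumption}

The last bound holds, for a suitable $C$, if $g$ and $\widehat g$ are bounded or if $\eta$ is Gaussian with bounded variance.

\subsection{Proofs}

We argue along an arbitrary sequence of models in $\PP$ and of weights, which gives uniformity. By passing to subsequences we may take $K$ and the rank of $\Gamma$ to be constant. If $K=0$, all terms that involve $b$ vanish. We write $\|\cdot\|$ for the Frobenius norm. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $C$, $\phi$ and $\alpha$.

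For a function $F(x)$, let $F_t$ be the matrix with rows $F(x_{i,t-1})'$. Write $B_t$ for this matrix when $F=b$. Let $P_t$ project on its columns, and put $M_t=I_N-P_t$. Set $A(x)=(\eta(x),\Delta(x)')'$. The assumptions give $\rho^2\le C$, $\sup|\Delta|\lesssim1$ and $\E|A|^4\lesssim1$. By \eqref{eq:model} and \eqref{eq:proj},
\begin{equation}\label{eq:dec}
y_t-\widehat g_t=B_t(\kappa+\Gamma v_t)+\eta_t+\Delta_tv_t+u_t .
\end{equation}

\subsubsection{Proof of Theorem \ref{th:exp}}\label{sec:p1}

\begin{lemma}\label{l:proj}
Let $K\ge1$ and $E_t=\{\lambda_{\min}(B_t'B_t)\ge N/(2C)\}$. Then $P(E_t^c)\lesssim e^{-cN}$ for some $c>0$. If $\E\,bF'=0$ and $j\in\{2,4\}$, then
$$\E\|B_t'F_t\|^j\lesssim N^{j/2}\,\E|F|^j,\qquad \E\|P_tF_t\|^j\lesssim\E|F|^j .$$
\end{lemma}

\begin{proof}
Define $E_{t,i}\subset E_t$ in the same way, but with stock $i$ left out. Hoeffding's inequality, applied to each entry, gives $P(E_{t,i}^c)\lesssim e^{-cN}$.

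The matrix $B_t'F_t$ is a sum of $N$ independent centered terms with norms at most $C|F(x_{i,t-1})|$. Expanding the second and fourth powers gives the first bound.

On $E_t$ we have $\|P_tF_t\|^2\le2C\|B_t'F_t\|^2/N$. On $E_t^c$ we have
$$\|P_tF_t\|^j\le N^{j/2-1}\sum_i|F(x_{i,t-1})|^j\,1(E_{t,i}^c).$$
By independence, the right side has mean $\lesssim N^{j/2}e^{-cN}\E|F|^j$.
\end{proof}

Define
$$\Psi=\E\,A(x_{i,0})A(x_{i,1})',\qquad \omega=N^{-1}+\|\Psi\|^2,\qquad d=(\omega/T)^{1/2}.$$
Since $\|\Psi\|\le\rho^2+\varepsilon^2$,
\begin{equation}\label{eq:d}
(NT)^{-1/2}\le d\le r_T^2+\rho^2T^{-1/2}.
\end{equation}

\begin{lemma}\label{l:cert}
(a) $\bar Q=\psi+o_P(\rho^2)+O_P(\rho(NT)^{-1/4}+d)$.

(b) Both $\widehat m/d$ and $d/\widehat m$ are $O_P(1)$.

(c) $(1-o_P(1))(\rho^2+\ell\widehat m)\le\widehat\rho^{\,2}\le\psi/\phi+o_P(\rho^2)+O_P(\ell r_T^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: moments of $Q_k$.} Fix $k$ and label its two periods $1$ and $2$. Write $\E_k$ for expectation given $\F_{2k-2}$, and put $\bar\xi_j=(1,\xi_j')'$. By \eqref{eq:dec}, $\widehat e_j=M_j[A_j,I_N]\bar\xi_j$. Hence
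$$Q_k=\bar\xi_1'H_k\bar\xi_2,\qquad H_k=N^{-1}[A_1,I_N]'M_1M_2[A_2,I_N],$$
and $H_k$ is $\F_{2k-2}$-measurable.

Given the past, $c'\bar\xi_j$ has second moment $\asymp|c|^2$ and fourth moment $\lesssim|c|^4$. Conditioning on period 1 first gives $\E_kQ_k^2\asymp\E_k|H_k'\bar\xi_1|^2$ and $\E_kQ_k^4\lesssim\E_k|H_k'\bar\xi_1|^4$. Summing over the columns of $H_k$, with Minkowski's inequality for the fourth moment, we obtain
\begin{equation}\label{eq:mom}
\E_kQ_k=N^{-1}\eta_1'M_1M_2\eta_2,\qquad \E_kQ_k^2\asymp\|H_k\|^2,\qquad \E_kQ_k^4\lesssim\|H_k\|^4 .
\end{equation}

\emph{Step 2: the size of $H_k$.} Let $\Psi_k=N^{-1}A_1'M_1M_2A_2$. Then
\begin{equation}\label{eq:H}
\|H_k\|^2=\|\Psi_k\|^2+N^{-2}\big(\|A_1'M_1M_2\|^2+\|M_1M_2A_2\|^2+\|M_1M_2\|^2\big).
\end{equation}
The matrix $A_1'A_2/N$ is an average of $N$ i.i.d.\ terms with mean $\Psi$ and bounded second moment. Since $I_N-M_1M_2=P_1+M_1P_2$,
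\begin{equation}\label{eq:hedge}
\|\Psi_k-A_1'A_2/N\|\le N^{-1}\big(\|P_1A_1\|\,\|A_2\|+\|A_1\|\,\|P_2A_2\|\big).
\end{equation}
Lemma \ref{l:proj}, the bound $\E\|A_j\|^4\lesssim N^2$ and Cauchy--Schwarz now give $\E\|\Psi_k-\Psi\|^2\lesssim1/N$. Also $N\ge\|M_1M_2\|^2=\operatorname{tr}(M_1M_2)\ge N-2K$, which is eventually at least $N/2$. Therefore
\begin{equation}\label{eq:Hb}
\E\|H_k\|^2\lesssim\omega,\qquad \|H_k\|^2\ge\|\Psi_k\|^2+\frac1{2N}.
\end{equation}

\emph{Step 3: part (a).} By \eqref{eq:mom} and \eqref{eq:Hb}, the martingale average $n^{-1}\sum_k(Q_k-\E_kQ_k)$ is $O_P(d)$.

Next apply \eqref{eq:hedge} with $\eta$ in place of $A$. Lemma \ref{l:proj} gives $\E|\E_kQ_k-\eta_1'\eta_2/N|\lesssim\rho^2N^{-1/2}$. This difference is zero if $K=0$, and $N\to\infty$ otherwise. So its average over $k$ is $o_P(\rho^2)$.

Finally, by Assumption \ref{a:x}, the average of $\eta_1'\eta_2/N$ over pairs has mean $\psi$. Its variance is at most $N^{-1}C\sqrt{N/T}\,\E\eta^4\lesssim\rho^2(NT)^{-1/2}$.

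\emph{Step 4: part (b).} The upper bound follows from $\E\widehat m^2\lesssim\omega/n$. For the lower bound, fix $\tau\ge8$ and call pair $k$ good if $\|H_k\|^2\ge\omega/\tau$.

If $N\|\Psi\|^2\le\tau/2-1$, then $\omega/\tau\le1/(2N)$, and every pair is good by \eqref{eq:Hb}. Otherwise $\omega/\tau\le\|\Psi\|^2/4$, so a pair that is not good has $\|\Psi_k-\Psi\|>\|\Psi\|/2$. This has probability $\lesssim1/(N\|\Psi\|^2)\lesssim1/\tau$. In both cases, Markov's inequality shows that at least $n/2$ pairs are good with probability $1-O(1/\tau)$.

By \eqref{eq:mom} and the Paley--Zygmund inequality, there is a constant $c_1>0$ such that $Q_k^2\ge c_1\|H_k\|^2$ has conditional probability at least $c_1$ given $\F_{2k-2}$. Being good is $\F_{2k-2}$-measurable. The number of good pairs that satisfy this inequality therefore differs from the sum of its conditional means by $O_P(\sqrt n)$. With probability $1-O(1/\tau)-o(1)$ it is at least $c_1n/4$, and then $\sum_kQ_k^2\ge c_1^2n\omega/(4\tau)$. Since $\tau$ is arbitrary, $d/\widehat m=O_P(1)$.

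\emph{Step 5: part (c).} We have $\rho(NT)^{-1/4}\le\rho\sqrt d\le\ell^{-1/2}\rho^2+\ell^{1/2}d$. Parts (a) and (b) thus give
$$\bar Q+\ell\widehat m=\psi+\ell\widehat m+o_P(\rho^2+\ell\widehat m).$$
The lower bound follows from \eqref{eq:pers} and $\phi\le1$. The upper bound follows from (b), \eqref{eq:d} and $\ell=o(\sqrt T)$.
\end{proof}

Write $\Gamma\Omega\Gamma'=DD'$, where $D$ has full column rank $K_0\le K$, and let $D^+$ be its pseudoinverse. Put
$$Z_t=D^+\Gamma v_t,\qquad Z=T^{-1/2}\sum_tZ_t,\qquad s(w)=|D'b_w|/\sqrt T .$$
The columns of $D$ and $\Gamma$ span the same space, so $DZ_t=\Gamma v_t$.

\begin{lemma}\label{l:fm}
(a) $\widehat\kappa=\kappa+T^{-1/2}DZ+R$ with $|R|=O_P(\rho N^{-1/2}+(NT)^{-1/2})$. The vector $Z$ is independent of $(x_{i,T})_i$, and $Z\to^d\mathcal N(0,I_{K_0})$.

(b) Simultaneously for all $w$, $|\SE(w)-s(w)|\le o_P(1)\,s(w)+\|w\|_1O_P((NT)^{-1/2})$.
\end{lemma}

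\begin{proof}
Let $K\ge1$. Since $\log T=o(N)$, all the events $E_t$ occur with probability tending to one. In that case \eqref{eq:dec} gives $\widehat\kappa_t=\kappa+DZ_t+R_t^\eta+R_t^\xi$, where
$$R_t^\eta=1(E_t)(B_t'B_t)^{-1}B_t'\eta_t,\qquad R_t^\xi=1(E_t)(B_t'B_t)^{-1}B_t'(\Delta_tv_t+u_t).$$
By Lemma \ref{l:proj}, $\E|R_t^\eta|^2\lesssim\rho^2/N$ and $\E|R_t^\xi|^2\lesssim N^{-2}\E(\|B_t'\Delta_t\|^2+\|B_t\|^2)\lesssim1/N$. The $R_t^\xi$ are martingale differences. Averaging over $t$ gives the bound on $R$.

Since $(D^+\Gamma)\Omega(D^+\Gamma)'=I_{K_0}$, the matrix $D^+\Gamma$ has bounded operator norm. The $Z_t$ are thus martingale differences with bounded fourth moments, and their average conditional covariance tends to $I_{K_0}$ in probability. These conditions imply $Z\to^d\mathcal N(0,I_{K_0})$ by the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). They also imply that the sample covariance of the $Z_t$ tends to $I_{K_0}$. Independence holds by Assumption \ref{a:shock}.

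For (b), note that $\sqrt T\,\SE(w)$ is the sample standard deviation of $b_w'\widehat\kappa_t$. By the triangle inequality, it differs from that of $(D'b_w)'Z_t$ by at most
$$|b_w|\Big(T^{-1}\sum_t|R_t^\eta+R_t^\xi|^2\Big)^{1/2}\le\|w\|_1O_P(N^{-1/2}).\qedhere$$
\end{proof}

Since $g=\widehat g+b'\kappa+\eta$, Lemma \ref{l:fm}(a) gives \eqref{eq:exp}. Lemma \ref{l:cert}(a) and \eqref{eq:d} give the statement about $\bar Q$. This proves Theorem \ref{th:exp}. \qed

\subsubsection{Proofs of Theorems \ref{th:cover} and \ref{th:length}}\label{sec:p2}

\begin{proof}[Proof of Theorem \ref{th:cover}]
By homogeneity, let $\|w\|_1=1$. Fix $\delta\in(0,1/2)$ and define the nonrandom number
$$\rho_*^2=(1-\delta)\rho^2+(NT)^{-1/2}.$$
By Lemma \ref{l:cert} and \eqref{eq:d}, $\widehat\rho\ge\rho_*$ with probability tending to one. Both $\zeta_{a(r)}$ and $W(r)$ increase in $r$. On that event, therefore,
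$$q(w)\ge\zeta_*\SE(w)+W_*,\qquad\text{where }\zeta_*=\zeta_{a(\rho_*)},\quad W_*=W(\rho_*)\ge\rho_* .$$
We have $\zeta_*=O(\sqrt{\log T})$, so $\zeta_*(NT)^{-1/2}=o(\rho_*)$. Also $b_w'R=o_P(\rho_*)$. By Lemma \ref{l:fm}(b), with probability tending to one,
$$q(w)-|b_w'R|\ge(1-\delta)\{\zeta_*s(w)+W_*\}.$$
By \eqref{eq:exp}, the noncoverage probability is then at most
$$P\big(|b_w'DZ|>(1-\delta)\zeta_*|D'b_w|\big)+P\big(|w'\eta_{T+1}|>(1-\delta)W_*\big)+o(1).$$

Consider the first term. The vector $Z$ is independent of $b_w$, and its convergence to the normal law is uniform over half-spaces. So this term is at most $P(|\mathcal N(0,1)|>(1-\delta)\zeta_*)+o(1)$. That is at most $a(\rho_*)+O(\delta)+o(1)$, with an absolute constant in $O(\delta)$.

For the second term, Minkowski's inequality gives $\E(w'\eta_{T+1})^2\le\rho^2\le\rho_*^2/(1-\delta)$. By Chebyshev's inequality, the term is at most $(1-\delta)^{-3}\{\alpha-a(\rho_*)\}$.

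The sum is at most $\alpha+O(\delta)+o(1)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:length}]
We have $\SE(w)=O_P(T^{-1/2})$ and $\zeta_a\le\sqrt{2\log(2/a)}$. Hence
\begin{equation}\label{eq:qb}
q(w)\le O_P(T^{-1/2})\Big(1+\sqrt{\log(1+\sqrt T\widehat\rho)}\Big)+\frac{\widehat\rho+T^{-1/2}}{\sqrt\alpha}.
\end{equation}
Lemma \ref{l:cert}(c) and $\psi\le\rho^2$ give (i).

In case (ii), $\sqrt T\widehat\rho\to0$ in probability. So $a(\widehat\rho)\to\alpha$ and $W(\widehat\rho)=o_P(T^{-1/2})$. Moreover $\SE(w)=s(w)+o_P(T^{-1/2})$. Since $\Gamma'b_w=\beta_w-\Delta_{T+1}'w$, we have $|s(w)-s_0(w)|=O_P(\varepsilon T^{-1/2})$, and $\varepsilon\to0$.

In case (iii), Lemma \ref{l:cert}(c) gives $\sqrt T\widehat\rho\to\infty$ and $\widehat\rho^{\,2}\le(1+o_P(1))\rho^2/\phi$. Now use \eqref{eq:qb}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:macro}]
With $K=0$, neither \eqref{eq:mom} nor \eqref{eq:H} uses independence across stocks. They give $\E Q_k^2\lesssim1+\E|A|^4\lesssim1$. Together with the assumed variance bound, this yields $\bar Q=\psi+O_P(T^{-1/2})$. Hence $\widehat\rho\ge\rho$ with probability tending to one, and $\widehat\rho^{\,2}=O_P(\rho^2+\ell T^{-1/2})$. Chebyshev's inequality for $\eta(x_{i,T})$ completes the proof.
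\end{proof}

\subsubsection{Proof of Theorem \ref{th:voc}}\label{sec:p3}

Write $b$, $\eta$ and $s$ for their values for stock $i$ at time $T$. Put $\bar s^2=s^2+\rho^2$ and $\widehat s^{\,2}=\SE_i^2+\widehat\rho^{\,2}$. By \eqref{eq:exp}, the forecast error is
$$L+b'R,\qquad L=T^{-1/2}b'DZ-\eta .$$
The variables $b$, $Z$ and $\eta\sim\mathcal N(0,\rho^2)$ are mutually independent. Given $b$, and when $\bar s>0$, the ratio $L/\bar s$ is a linear combination of $Z$ and an independent standard normal, with a coefficient vector of length one. Its conditional law therefore tends to $\mathcal N(0,1)$ uniformly in $b$. When $\bar s=0$ we have $L=0$.

By Lemmas \ref{l:cert} and \ref{l:fm}, $b'R=o_P(\widehat\rho)$ and $\widehat s\ge(1-o_P(1))\bar s$. This proves the first claim.

Under the additional condition, $\psi=\phi\rho^2$ and Lemma \ref{l:cert}(c) give $\widehat\rho/\rho\to1$ in probability. Lemma \ref{l:fm}(b) then gives $\widehat s/\bar s\to1$, and the second claim follows. \qed

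\subsubsection{Proofs of Theorems \ref{th:lower} and \ref{th:iff}}\label{sec:p4}

\begin{proof}[Proof of Theorem \ref{th:lower}]
\emph{The models.} Take $\widehat g=0$ and $b=1$. Let $x_{i,2k-2}=x_{i,2k-1}$. Let these values and the $x_{i,T}$ be i.i.d.\ uniform on $[-1,1]$, observed, and $\F_0$-measurable. Then Assumption \ref{a:x} holds and $\psi=\rho^2$. Factor shocks are i.i.d.\ standard normal and independent of everything else.

Let $f_0$ be the standard normal density. For $|m|\le1/2$, define
$$f_m(y)=f_0(y)\big(1+m\sqrt{\pi/2}\,\sgn y\big).$$
This density has mean $m$, variance at least $3/4$, and fourth central moment at most $11$. For a constant $\lambda$ and a function $m(\cdot)$ with mean zero and $|m|\le1/2$, consider
\begin{equation}\label{eq:sub}
y_{i,t}=\lambda+v_t+Y_{i,t},\qquad Y_{i,t}\sim f_{m(x_{i,t-1})}\ \text{independently given the characteristics}.
\end{equation}
This model is in $\PP$, with $g=\lambda+m$, $\kappa=\lambda$, $\eta=m$, $\varepsilon=0$ and $s_0=T^{-1/2}$. We take $\lambda=0$ except in part (i).

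\emph{The priors.} Let $\sigma(x)=\sgn(x)\,\sigma_{\lceil J|x|\rceil}$, where $\sigma_1,\dots,\sigma_J$ are i.i.d.\ from a symmetric law. Unless stated otherwise, they are random signs. Every realization of $\sigma(\cdot)$ has mean zero under $P_X$.

Two of the sampled points share a value of $\lceil J|x|\rceil$ with probability at most $(NT)^2/J$. As $J\to\infty$, the mixture over $\sigma(\cdot)$ therefore converges in total variation to a \emph{limit experiment}. In it, the values $\sigma_{ik}$ for stock $i$ in pair $k$ and the value $\sigma_*$ at $x_{1,T}$ are i.i.d.\ and independent of the characteristics. In particular, $\sigma_*$ is independent of $\I$.

An honest interval keeps its coverage in the limit experiment. The probability there of any event about $\I$ is at most its supremum over the mixed models.

\emph{Two inequalities.} Suppose the target in a limit experiment $P_1$ is $h\sigma_*$. An interval shorter than $2h$ contains at most one of $\pm h$. So $1-\alpha\le1-\frac12P_1(|\I|<2h)$, that is,
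\begin{equation}\label{eq:two}
P_1(|\I|\ge2h)\ge1-2\alpha .
\end{equation}
Let $P_0$ be another law of the data, and let $X$ bound the second moment under $P_0$ of the likelihood ratio of $P_1$ to $P_0$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
P_0(|\I|\ge2h)\ge(1-2\alpha)^2/X .
\end{equation}
Observing additional variables can only increase this second moment.

\emph{Part (ii).} Let $P_0$ be \eqref{eq:sub} with $m=0$, and let $P_1$ be the limit experiment for $m=h\sigma$. Reveal the factor shocks. For any symmetric law of $\sigma$, the $NT/2$ pairs $(Y_{i,2k-1},Y_{i,2k})$ are i.i.d.\ with density
\begin{equation}\label{eq:pair}
f_0(y_1)f_0(y_2)\Big(1+\frac\pi2h^2\,\E\sigma_*^2\,\sgn y_1\sgn y_2\Big).
\end{equation}
So we may take $X=(1+\pi^2h^4/4)^{NT/2}\le\exp(2NTh^4)$ in \eqref{eq:cs}.

\emph{Part (iv).} The first claim is \eqref{eq:two}. For the second, let $\sigma_*$ instead equal $c$ and $-c$ with probability $1/(2c^2)$ each, and $0$ otherwise. Its second moment is still one. By \eqref{eq:pair}, the law of the data is exactly as under random signs. Under the new prior, the interval misses the target whenever $\I\subset(-ch,ch)$ and $\sigma_*\ne0$. Thus $P(\I\subset(-ch,ch))/c^2\le\alpha$. The same bound holds under random signs, where every model has $\rho=h$ and $\kappa=0$.

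\emph{Part (v).} Let the characteristics be i.i.d.\ over time as well, and take $m=\sigma/2$. Assumptions \ref{a:x}--\ref{a:learn} still hold. In the limit experiment each $Y_{i,t}$ has its own sign, and $(f_{1/2}+f_{-1/2})/2=f_0$. The data therefore have the same law as for $m=0$, which is a model in $\PP(0,0)$. Apply \eqref{eq:two} with $h=1/2$.

\emph{Part (i).} Take $m=h\sigma$ and give $\sqrt T\lambda$ an independent $\mathcal N(0,\tau)$ prior. Reveal all the $Y_{i,t}$, so that $\lambda+v_t$ is observed. The posterior of $\sqrt T\lambda$ is normal with variance $\tau/(1+\tau)$, and the target is $\lambda+h\sigma_*$.

Let $G_{c,\tau}$ be $G_c$ with this variance in place of one. The center of any interval is at distance at least $h$ from one of the two possible posterior means of the target. An interval of length at most $2c/\sqrt T$ thus has posterior coverage at most $\frac12\{G_{c,\tau}(0)+G_{c,\tau}(h\sqrt T)\}$. Honesty requires that this number plus $P(|\I|>2c/\sqrt T)$ be at least $1-\alpha$. Let $\tau\to\infty$.

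\emph{Part (iii).} Now take two factors, $\beta(x)=(1,\bar\varepsilon\sigma(x))'$, standard normal $u_{i,t}$, and $g=\theta\bar\varepsilon\sigma$. Let $P_0$ and $P_1$ be the limit experiments for $\theta=0$ and $\theta=h/\bar\varepsilon$. All these models are in $\PP$. Those with $\theta=0$ are in $\PP(0,\bar\varepsilon)$ and have $s_0^2\le2/T$. For a period $t$ in pair $k$,
$$y_{i,t}=v_{1,t}+\bar\varepsilon\,\sigma_{ik}(\theta+v_{2,t})+u_{i,t}.$$
The law of the data is unchanged if all $\sigma_{ik}$ in pair $k$ are multiplied by an independent random sign $\varsigma_k$. Hence the data can be generated, by a rule that does not involve $\theta$, from the i.i.d.\ vectors
$$\varsigma_k(\theta+v_{2,2k-1},\ \theta+v_{2,2k}),\qquad k=1,\dots,n .$$
Each has law $\frac12\mathcal N((\theta,\theta)',I_2)+\frac12\mathcal N(-(\theta,\theta)',I_2)$. Its likelihood ratio to $\mathcal N(0,I_2)$ has second moment $\cosh(2\theta^2)\le\exp(2\theta^4)$. So $X=\exp(Th^4/\bar\varepsilon^4)$ works in \eqref{eq:cs}.
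\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Suppose the three conditions hold. Then $\log T=o(N)$, and $r_T=o(T^{-1/2})$ uniformly over $\PP(\bar\rho_T,\bar\varepsilon_T)$. Let $\ell$ diverge so slowly that $\sqrt\ell\,r_T=o(T^{-1/2})$ uniformly as well. Theorems \ref{th:cover} and \ref{th:length}(ii) give the result.

Conversely, an asymptotically honest interval satisfies Theorem \ref{th:lower} with $\alpha+o(1)$ in place of $\alpha$. The models that give the suprema there have $s_0^2\le2/T$, and $s_0^2=1/T$ in part (i). Suppose one of the three conditions fails, and pass to a subsequence.

If $N/T$ is bounded, use part (ii) with $h=(2\zeta_\alpha+1)/\sqrt T$. If $\bar\varepsilon_T\ge c_2T^{-1/4}$ for some $c_2>0$, use part (iii) with the same $h$ and $\bar\varepsilon=c_2T^{-1/4}$. In both cases, the supremum of the probability that $|\I|\ge2h\ge2\zeta_\alpha s_0+2/\sqrt T$ stays away from zero.

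If $\bar\rho_T\ge c_2T^{-1/2}$, use part (i) with $h=c_2T^{-1/2}$ and $c=\zeta_\alpha+\delta$. Since $G_{\zeta_\alpha}(c_2)<G_{\zeta_\alpha}(0)=1-\alpha$, the lower bound has a positive limit for small $\delta>0$.

Each case contradicts the stated bound on the length.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:set} and Its Corollaries}\label{sec:p5}

\begin{proof}[Proof of Theorem \ref{th:set}]
Fix $\delta\in(0,1)$. Since $K_0\le K$, the event $|Z|\le(1-\delta)\chi$ has probability at least $1-\alpha-O(\delta)-o(1)$. On this event, \eqref{eq:exp}, Lemma \ref{l:fm} and $\|w\|_1\le\sqrt N\|w\|_2$ give, with probability tending to one and for all $w$ at once,
$$|w'(\widehat\mu-\mu)|\le\chi\SE(w)+\|w\|_2\big\{|\eta_{T+1}|+o_P(\sqrt N\widehat\rho)\big\}.$$
By independence across stocks, $|\eta_{T+1}|^2=N\rho^2+O_P(\sqrt N\rho)$. Also $\sqrt N\rho\le\ell^{-1/2}N\rho^2+\ell^{1/2}$. Lemma \ref{l:cert}(c) then gives $|\eta_{T+1}|^2\le(1+o_P(1))(N\widehat\rho^{\,2}+\ell)$. So the term in braces is at most $\widehat\nu$ with probability tending to one. Let $\delta\to0$.
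\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ua}]
The function $\pen$ is a norm, and $\mathcal C-\widehat\mu$ is its dual unit ball. Hence $\min_{m\in\mathcal C}w'm=w'\widehat\mu-\pen(w)$, which gives the penalized form. By homogeneity, $w=0$ is optimal if and only if $w'\widehat\mu\le\pen(w)$ for all $w$, that is, $0\in\mathcal C$.

If $\mu\in\mathcal C$, the penalized objective at any $w$ lies between $\mathcal U(w)-2\pen(w)$ and $\mathcal U(w)$. Comparing $\widehat w$ with any $w$, including $w=0$, gives the guarantee.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fdp}]
Take $w_i=(t_i)_+1\{\mu_i\le0\}$. Then $w'\mu\le0$ and $\SE(w)\le\sum_iw_i\SE_i$. On the event $\mu\in\mathcal C$,
$$\|w\|_2^2=\sum_iw_it_i\le w'(\widehat\mu-\mu)-\chi\SE(w)\le\widehat\nu\|w\|_2 .\qedhere$$
\end{proof}

\end{document}
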